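\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\paO}{{\partial\Omega}}
\newcommand{\Per}{\mathcal P}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\re}{\operatorname{Re}}

\title[Isoperimetric inequalities for electrostatic Dirac shells]{Sharp isoperimetric inequalities for Dirac operators with electrostatic shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

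\begin{abstract}
We study how the shape of an electrostatic shell affects the bound states of the Dirac operator. In $\R^3$ we remove the constraint on mass, area, and capacity from the isoperimetric inequality of Arrizabalaga, Mas, and Vega, and we strengthen their bound. In $\R^2$ we show that the circle is the unique maximizer of the ground state energy among loops of given length. This is proved for every length when the coupling constant is at most $1$, and for short loops and for long loops at every subcritical coupling.
\end{abstract}

\maketitle

\section{Introduction}

Let $m>0$ and $d\in\{2,3\}$. The free Dirac operator in $\R^d$ is $H:=-i\alpha\cdot\nabla+m\beta$, where
\[
\alpha\cdot\xi:=\begin{pmatrix}0&\hat\xi^{\,*}\\ \hat\xi&0\end{pmatrix},
\qquad
\beta:=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\]
Here $\hat\xi:=\xi_1+i\xi_2$ if $d=2$, while for $d=3$ it is the linear combination of the Pauli matrices with coefficients $\xi_1,\xi_2,\xi_3$. For a bounded domain $\Omega\subset\R^d$ with smooth boundary, we write $\sigma$ for the surface measure, $\Per(\Omega):=\sigma(\paO)$, $\nu$ for the outward unit normal, and $N:=\alpha\cdot\nu$. The operator $H_\lambda:=H-\lambda\delta_{\paO}$ acts as $H$ on spinors of class $H^1$ on each side of $\paO$ whose interior and exterior traces $\varphi_+$ and $\varphi_-$ satisfy
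\[
iN(\varphi_+-\varphi_-)=\tfrac{\lambda}{2}(\varphi_++\varphi_-).
\]
For $\lambda\in\R\setminus\{\pm2\}$ it is self-adjoint and its essential spectrum is $\R\setminus(-m,m)$; see \cite{AMV1,BEHL,BHOP}. We ask which shells are the least efficient at producing eigenvalues in the gap.

For $d=3$, weak and strong couplings produce no eigenvalues \cite{AMV2}. One then wants to know how narrow the set
\[
\Lambda(\Omega):=\{|\lambda|:\ \lambda\neq\pm2\text{ and $H_\lambda$ has an eigenvalue in }(-m,m)\}
\]
can be. Let $\Capa(\Omega)$ be the Newtonian capacity, normalized so that it equals $4\pi$ for the unit ball. Arrizabalaga, Mas, and Vega \cite[Theorem 1.1]{AMV3} proved that the ball is optimal for a given value of $\Per(\Omega)/\Capa(\Omega)$, provided that
\begin{equation}\label{constraint}
m\,\frac{\Per(\Omega)}{\Capa(\Omega)}>\frac1{4\sqrt2}.
\end{equation}
They regarded \eqref{constraint} as a technical obstruction. Our first result removes it and also improves the bound.

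\begin{theorem}\label{thm3}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and set
\[
R:=\max\Big\{\frac{\Per(\Omega)}{\Capa(\Omega)},\ \frac{3|\Omega|}{\Per(\Omega)}\Big\}.
\]
Then, for every $m>0$,
\[
\inf\Lambda(\Omega)\leq\sqrt{16m^2R^2+4}-4mR
\quad\text{and}\quad
\sup\Lambda(\Omega)\geq\sqrt{16m^2R^2+4}+4mR.
\]
In each case, equality holds if and only if $\Omega$ is a ball.
\end{theorem}

For $d=2$ every weak attractive shell has a bound state, and the natural quantity to optimize is its energy. Given $0<\lambda<2$, we define the \emph{ground state energy} by
\[
E_\lambda(\Omega):=\inf\{z\in(-m,m):\ \text{$z$ is an eigenvalue of $H_\mu$ for some }0<\mu\leq\lambda\}.
\]
If $E_\lambda(\Omega)>-m$, this is the lowest eigenvalue of $H_\lambda$ in the gap. The value $-m$ means that the ground state has already reached the negative continuum.

\begin{theorem}\label{thm2}
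For every $\lambda\in(0,2)$ there is $M_\lambda>0$ with the following property. Let $\Omega\subset\R^2$ be a bounded simply connected domain with smooth boundary, and let $D$ be a disk with $\Per(D)=\Per(\Omega)$. Assume that at least one of these conditions holds:
\[
(i)\ \lambda\leq1,\qquad (ii)\ E_\lambda(D)\geq\tfrac m2,\qquad
(iii)\ m\Per(\Omega)\leq\pi,\qquad (iv)\ m\Per(\Omega)\geq M_\lambda.
\]
Then $E_\lambda(\Omega)\leq E_\lambda(D)$, with equality if and only if $\Omega$ is a disk.
\end{theorem}

\begin{remark}
Theorem \ref{thm2} does not cover all parameters. We leave open the case in which $1<\lambda<2$, $\pi<m\Per(\Omega)<M_\lambda$, and $E_\lambda(D)<m/2$. The constant $M_\lambda$ comes from a compactness argument and is not explicit. In cases $(i)$--$(iii)$ the ground state of the disk has a radial upper component. In case $(iv)$ it may have higher angular momentum (see Remark \ref{nonradial}), and a different argument is needed.
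\end{remark}

The paper is arranged as follows. In Section \ref{s:BS} we express the extremal coupling constant at a given energy through a compact operator on $\paO$, and we estimate it by a double integral of the Gauss map. Section \ref{s:disk} deals with the disk. Theorems \ref{thm3} and \ref{thm2} are proved in Sections \ref{s:3d} and \ref{s:2d}.

These results belong to the spectral geometry of singular interactions. For Schr\"odinger operators with a $\delta$-interaction on a loop of given length, the optimality of the circle was conjectured by Exner \cite{Exner} and proved by Exner, Harrell, and Loss \cite{EHL} by means of a chord inequality which goes back to L\"uk\H{o} \cite{Luko}. To our knowledge, Theorem \ref{thm2} is the first counterpart for electrostatic Dirac shells. Here the operator is not semibounded and its Birman--Schwinger kernel has no sign. For the related Faber--Krahn problem for a Dirac operator confined to a planar domain, see the recent work of Ammari and Qiu \cite{AQ}.

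\section{Coupling constants and the Gauss map}\label{s:BS}

Let $z\in(-m,m)$; if $d=3$ we also allow $z=\pm m$. In the whole paper,
\[
p:=m+z,\qquad q:=m-z,\qquad a:=\sqrt{pq}.
\]
Let $G_a(|x|)$ be the decaying fundamental solution of $-\Delta+a^2$. Thus $G_a(r)=K_0(ar)/(2\pi)$ if $d=2$ and $G_a(r)=e^{-ar}/(4\pi r)$ if $d=3$. As usual, $I_\mu$ and $K_\mu$ are the modified Bessel functions. We denote by $S$ the operator on $L^2(\sigma)$ with kernel $G_a(|x-y|)$. We denote by $C_z$ the principal value operator on spinors in $L^2(\sigma)$ whose kernel is the fundamental solution of $H-z$, namely
\begin{equation}\label{kernel}
(z+m\beta)G_a(|x-y|)-i\,G_a'(|x-y|)\,\frac{\alpha\cdot(x-y)}{|x-y|}.
\end{equation}
We use the following standard facts. See \cite[Sections 2 and 3]{AMV3} for $d=3$, and \cite{BHOP,BHSS} for $d=2$.
\begin{itemize}
\item[(F1)] $C_z$ is bounded and self-adjoint, and $(C_zN)^2=-\frac14$.
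\item[(F2)] The map $z\mapsto C_z$ is norm continuous and nondecreasing.
\item[(F3)] For $|z|<m$ and $\lambda\neq0,\pm2$, $z$ is an eigenvalue of $H_\lambda$ if and only if $1/\lambda$ is an eigenvalue of $C_z$.
\end{itemize}

Consider the self-adjoint operator
\[
B_z:=C_z+NC_zN=(C_zN+NC_z)N.
\]
The second term of \eqref{kernel} enters the kernel of $C_zN+NC_z$ through the matrix
\begin{equation}\label{anticomm}
\alpha\cdot(x-y)\,N(y)+N(x)\,\alpha\cdot(x-y),
\end{equation}
which is $O(|x-y|^2)$. Hence $B_z$ is compact, an observation due to \cite{AMV1}. The diagonal blocks of $B_z$ come from the first term of \eqref{kernel}, and they are
\begin{equation}\label{blocks}
pS-q\,\hat\nu^*S\hat\nu\qquad\text{and}\qquad p\,\hat\nu S\hat\nu^*-qS.
\end{equation}
If $\Omega$ is a ball centered at the origin, \eqref{anticomm} is a multiple of $|x|^2-|y|^2=0$. So the off-diagonal blocks of $B_z$ vanish for balls.

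Set $b_\Omega(z):=\max\spec B_z$, which is nonnegative and continuous in $z$. The function
\[
h(\lambda):=\frac1\lambda-\frac\lambda4
\]
decreases from $+\infty$ to $0$ on $(0,2]$, so there is a unique $\lambda_\Omega(z)\in(0,2]$ with $h(\lambda_\Omega(z))=b_\Omega(z)$. The symmetry in the next lemma was found in \cite{AMV2}.

\begin{lemma}\label{l:BS}
The spectrum and the point spectrum of $C_z$ are invariant under $t\mapsto-1/(4t)$, and $\max\spec C_z=1/\lambda_\Omega(z)$. If $b_\Omega(z)>0$, this maximum is an eigenvalue of $C_z$.
\end{lemma}

\begin{proof}
By (F1), $C_z$ is invertible and $NC_zN=-\frac14C_z^{-1}$. Since $N=N^*=N^{-1}$, the invariance follows. Moreover, $B_z=C_z-\frac14C_z^{-1}$. The function $t\mapsto t-1/(4t)$ is invariant under $t\mapsto-1/(4t)$ and increasing on $(0,+\infty)$. Its maximum on $\spec C_z$ is therefore attained at $t_0:=\max\spec C_z>0$, which gives $b_\Omega(z)=h(1/t_0)$.

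If $b_\Omega(z)>0$, then $\ker(B_z-b_\Omega(z))$ is nontrivial, finite dimensional, and invariant under $C_z$. Thus $t_0$ or $-1/(4t_0)$ is an eigenvalue of $C_z$, and hence both are.
\end{proof}

In particular, for $d=2$ and $0<\lambda<2$,
\begin{equation}\label{Eb}
E_\lambda(\Omega)=\inf\{z\in(-m,m):\ b_\Omega(z)\geq h(\lambda)\}.
\end{equation}
Both theorems are thus reduced to lower bounds for $b_\Omega(z)$. The simplest one is the following.

\begin{lemma}\label{l:test}
We have
\[
b_\Omega(z)\geq\frac1{\Per(\Omega)}\int_{\paO}\!\int_{\paO}G_a(|x-y|)\big(p-q\,\nu(x)\cdot\nu(y)\big)\,d\sigma(x)\,d\sigma(y).
\]
\end{lemma}

\begin{proof}
Evaluate the quadratic form of the first block in \eqref{blocks} on a constant unit vector. Then symmetrize in $x$ and $y$, using that $\hat\nu(x)^*\hat\nu(y)+\hat\nu(y)^*\hat\nu(x)=2\,\nu(x)\cdot\nu(y)$.
\end{proof}

\section{On the ground state of the disk}\label{s:disk}

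In this section $d=2$ and $\D$ is the unit disk. For $|\ell|\leq\pi$ and $j\in\Z$, set
\[
w(\ell):=G_a\big(2\sin\tfrac{|\ell|}2\big),\qquad
c_j:=\int_{-\pi}^{\pi}w(\ell)\cos(j\ell)\,d\ell=I_j(a)K_j(a),
\]
where the last equality is Graf's addition formula. Set also
\[
\psi_j:=c_0-c_j=\frac12\int_{-\pi}^\pi w(\ell)\,|1-e^{ij\ell}|^2\,d\ell,
\qquad b_j:=pc_j-qc_{j+1}.
\]
The triangle inequality in $L^2(w\,d\ell)$ gives $\sqrt{\psi_{j+1}}\leq\sqrt{\psi_j}+\sqrt{\psi_1}$. Therefore
\begin{equation}\label{b0bj}
b_0-b_j=p\psi_j-q(\psi_{j+1}-\psi_1)\geq(p-q)\psi_j-2q\sqrt{\psi_1\psi_j}.
\end{equation}
The facts about Bessel functions used below can be found in \cite{GR,NIST}.

\begin{lemma}\label{l:bessel}
The numbers $c_j$ are positive and decrease with $|j|$. For $j\geq1$ we have $c_j\leq1/(2a)$ and $c_{j+1}\geq c_j/2$. If $a\leq1/2$, then $c_1\leq c_0/2$.
\end{lemma}

\begin{proof}
Since $I_\mu(s)$ decreases with $\mu\geq0$, so does
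\[
I_\mu(a)K_\mu(a)=\frac12\int_0^{+\infty}e^{-s-a^2/(2s)}I_\mu(s)\,\frac{ds}s.
\]
Its value at $\mu=1/2$ is $(1-e^{-2a})/(2a)$. This proves the monotonicity and the upper bound.

The function $\sqrt a\,e^aK_0(a)=\int_0^{+\infty}e^{-t}\,(2t+t^2/a)^{-1/2}\,dt$ is increasing, so $K_1/K_0\leq1+1/(2a)$. Consider now the recurrences
\[
\frac{K_{j+1}}{K_j}=\frac{2j}a+\frac{K_{j-1}}{K_j},\qquad
\frac{I_j}{I_{j+1}}=\frac{2(j+1)}a+\frac{I_{j+2}}{I_{j+1}}.
\]
As $K_\mu$ increases with $\mu\geq0$, we obtain $K_j/K_{j-1}\leq1+2j/a$ for all $j\geq1$. We also obtain $I_{j+1}/I_j\leq\min\{1,a/(2j+2)\}$ for all $j\geq0$. Hence, for $j\geq1$,
\[
\frac{2K_{j-1}}{K_j}\geq\frac{2a}{a+2j}\geq\min\Big\{1,\frac a{2j}\Big\}\geq\frac{I_{j+2}}{I_{j+1}}.
\]
The recurrences then give $2K_{j+1}/K_j\geq I_j/I_{j+1}$, that is, $c_{j+1}\geq c_j/2$. Finally, $c_1/c_0\leq\frac a2(1+\frac1{2a})\leq\frac12$ if $a\leq\frac12$.
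\end{proof}

\begin{lemma}\label{l:disk}
We have $b_\D(z)=\sup_{j\geq0}b_j$. If $b_\D(z)>0$, then $b_\D(z)=b_0$ in each of the cases $z\geq m/2$, $m\leq1/2$, and $b_\D(z)\geq3/4$.
\end{lemma}

\begin{proof}
On $\partial\D$ we have $\hat\nu=e^{is}$ and $Se^{ijs}=c_je^{ijs}$. Hence the eigenvalues of each block in \eqref{blocks} are the numbers $b_j$, $j\in\Z$. They tend to $0$, and $b_{-j-1}=pc_{j+1}-qc_j\leq b_j$ for $j\geq0$. This proves the first claim.

Let $j\geq1$. If $z\geq m/2$, then $p\geq3q$. Since $\psi_1\leq\psi_j$, \eqref{b0bj} yields $b_j\leq b_0$. If $m\leq1/2$, then $a\leq1/2$ and Lemma \ref{l:bessel} gives
\[
b_j\leq c_j\Big(p-\frac q2\Big)\leq\frac{c_j}{c_0}\,b_0\leq\max\{b_0,0\}.
\]
In the third case we may assume that $z<m/2$, so that $p<\sqrt3\,a$ and $q>a/\sqrt3$. Then
\[
b_j\leq c_j\Big(p-\frac q2\Big)\leq\frac12\Big(\sqrt3-\frac1{2\sqrt3}\Big)=\frac5{4\sqrt3}<\frac34.\qedhere
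\]
\end{proof}

\begin{remark}\label{nonradial}
For fixed $j$ and $a\uparrow+\infty$,
\begin{equation}\label{asymp}
c_j=\frac1{2a}-\frac{4j^2-1}{16a^3}+O(a^{-5}),\qquad 4a^3\psi_j\to j^2.
\end{equation}
If $z/m$ is fixed and $m\uparrow+\infty$, it follows that $b_1-b_0=(3q-p)/(4a^3)+O(a^{-4})$. So the threshold $z\geq m/2$ in Lemma \ref{l:disk} cannot be lowered uniformly in $m$.
\end{remark}

\section{Proof of Theorem \ref{thm3}}\label{s:3d}

We will apply Lemma \ref{l:test} at $z=m$, where it involves only
\[
\rho(\Omega):=\frac1{\Per(\Omega)}\int_{\paO}\!\int_{\paO}\frac{d\sigma(x)\,d\sigma(y)}{4\pi|x-y|}.
\]
The first bound below is obtained by comparing $\nu(x)$ with the reflection of $\nu(y)$ and applying the Gauss--Green theorem twice. This is the Newtonian case of an argument of Mas \cite[Section 5.1]{Mas}; see also \cite{Helein} and, for the rigidity, \cite{HMMPT}. The equality case of the second bound is essentially a theorem of Reichel \cite{Reichel}. We deduce it from the first one.

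\begin{lemma}\label{l:rho}
We have $\rho(\Omega)\geq3|\Omega|/\Per(\Omega)$ and $\rho(\Omega)\geq\Per(\Omega)/\Capa(\Omega)$. In each case, equality holds if and only if $\Omega$ is a ball.
\end{lemma}

\begin{proof}
For a ball, all three quantities equal the radius. In general, given $y\in\paO$, consider the unit vector field
\[
V_y(x):=\nu(y)-2\,\frac{\nu(y)\cdot(x-y)}{|x-y|^2}\,(x-y).
\]
The field $V_y(x)/|x-y|$ has divergence $3\,\nu(y)\cdot(y-x)/|x-y|^3$, and its singularity at $y$ contributes no flux. Hence, by the Gauss--Green theorem and Gauss' law,
\[
\int_{\paO}\!\int_{\paO}\frac{\nu(x)\cdot V_y(x)}{4\pi|x-y|}\,d\sigma(x)\,d\sigma(y)
=3\int_\Omega\int_{\paO}\frac{\nu(y)\cdot(y-x)}{4\pi|x-y|^3}\,d\sigma(y)\,dx=3|\Omega|.
\]
Since $\nu\cdot V_y\leq1$, the first bound follows.

If equality holds, then $\nu(x)=V_y(x)$ for all distinct $x,y\in\paO$. Fix $y$. The function $x\mapsto\nu(y)\cdot(x-y)/|x-y|^2$ has gradient $V_y(x)/|x-y|^2$, so it is locally constant on $\paO\setminus\{y\}$. Its level sets lie in spheres or planes through $y$. Each component of $\paO$ is a closed surface, and so it is a sphere through $y$. Thus there is only one component, and $\Omega$ is a ball.

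Next, $1/\Capa(\Omega)$ is the least energy, for the kernel $1/(4\pi|x-y|)$, of a probability measure on $\overline\Omega$. Testing with $\sigma/\Per(\Omega)$ gives the second bound. If equality holds, this measure is a minimizer. The single layer potential of $\sigma$ is then constant on $\paO$, and hence in $\Omega$. The jump formula for its gradient gives
\[
\operatorname{p.v.}\int_{\paO}\frac{x-y}{4\pi|x-y|^3}\,d\sigma(y)=\frac{\nu(x)}2\quad\text{for all }x\in\paO.
\]
We take the scalar product with $x$, integrate, and symmetrize the left hand side in $x$ and $y$. This is legitimate because the truncated integrals converge uniformly. We get $\rho(\Omega)\Per(\Omega)=3|\Omega|$, so $\Omega$ is a ball by the first part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemmas \ref{l:test} and \ref{l:rho},
\begin{equation}\label{b3}
b_\Omega(m)\geq2m\rho(\Omega)\geq2mR,
\end{equation}
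and the last inequality is strict unless $\Omega$ is a ball. For a ball and $z=m$, the kernel of $S$ is positive and $S1=R$, so $\|S\|=R$. Then \eqref{blocks} gives $b_\Omega(m)=2mR$.

Set $\lambda_0:=\lambda_\Omega(m)<2$. We claim that $\inf\Lambda(\Omega)=\lambda_0$ and $\sup\Lambda(\Omega)=4/\lambda_0$. The unitary matrix $\big(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\big)$ anticommutes with $\beta$ and with every $\alpha\cdot\xi$, so it conjugates $C_m$ to $-C_{-m}$. By (F2) and Lemma \ref{l:BS}, we get $\|C_z\|\leq1/\lambda_0$ for all $z$. By the symmetry in Lemma \ref{l:BS}, every $t\in\spec C_z$ also satisfies $|t|\geq\lambda_0/4$. Hence $\Lambda(\Omega)\subset[\lambda_0,4/\lambda_0]$ by (F3). Conversely, $b_\Omega(z)>0$ for $z<m$ close to $m$. Then $\lambda_\Omega(z)$ and $4/\lambda_\Omega(z)$ belong to $\Lambda(\Omega)$, and the claim follows by letting $z\uparrow m$.

Finally, the equation $h(\lambda_0)=b$, with $b:=b_\Omega(m)$, gives
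\[
\lambda_0=\sqrt{4b^2+4}-2b,\qquad 4/\lambda_0=\sqrt{4b^2+4}+2b.
\]
The theorem now follows from \eqref{b3} and its equality case.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:2d}

Dilating $\Omega$ by a factor $t$, and dividing $m$ and $z$ by $t$, leaves the coupling constant unchanged. So we assume from now on that $\Per(\Omega)=2\pi$. By \eqref{Eb}, we have to show that $b_\Omega(z)>b_\D(z)$ at $z=E_\lambda(\D)$ whenever $\Omega$ is not a disk.

We first prove that $b_\Omega(z)>b_0$ for every $z$. In view of Lemma \ref{l:disk}, this settles cases $(i)$--$(iii)$. Case $(iv)$ relies on the following result.

\begin{proposition}\label{p:long}
For every $\epsilon\in(0,1/2)$ there is $m_\epsilon>0$ such that $b_\Omega(z)>b_\D(z)$ whenever $m\geq m_\epsilon$, $\epsilon m\leq z\leq m/2$, and $\Omega$ is a smooth simply connected domain of perimeter $2\pi$ which is not a disk.
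\end{proposition}

To prove it, we show that a sequence of counterexamples converges to a curve with square integrable curvature. On this curve $B_z$ gives rise to a magnetic Schr\"odinger operator, which forces the limit to be a circle. A separate estimate then excludes curves close to the circle. Effective operators of this kind are known for a fixed smooth shell; see \cite{EY} for Schr\"odinger operators and \cite{HOP} for scalar Dirac shells. Here the curves vary and have no uniform regularity.

\subsection{Two sharp inequalities for the Bessel kernel}

We identify $\R^2$ with $\C$. Let $\gamma:\R/2\pi\Z\to\paO$ be a counterclockwise arc length parametrization, and let $T:=\gamma'=i\hat\nu$. We write $\langle\cdot\rangle$ for the average in $s\in\R/2\pi\Z$, and $f_j:=\langle fe^{-ijs}\rangle$ for Fourier coefficients. For $0<|\ell|\leq\pi$, set
\[
r(s,\ell):=|\gamma(s+\ell)-\gamma(s)|,\qquad G:=G_a(r),\qquad X(\ell):=\langle G\rangle-w(\ell).
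\]
Unless otherwise stated, integrals in $\ell$ are over $(-\pi,\pi)$. The function
\[
\Psi(t):=G_a(\sqrt t)=\frac1{4\pi}\int_0^{+\infty}e^{-u-a^2t/(4u)}\,\frac{du}u
\]
is strictly decreasing and log-convex. The next lemma is a slight refinement of the argument in \cite{EHL}.

\begin{lemma}\label{l:chord}
We have $X(\ell)\geq\langle(\sqrt G-\sqrt w)^2\rangle$. If $\Omega$ is not a disk, then $X(\ell)>0$.
\end{lemma}

\begin{proof}
Since $T_0=0$ and $\sum_j|T_j|^2=1$,
\begin{equation}\label{chord}
\langle r^2\rangle=\sum_{j\neq0}|T_j|^2\,\frac{4\sin^2(j\ell/2)}{j^2}\leq4\sin^2\frac\ell2.
\end{equation}
Equality forces $T_j=0$ for $|j|\geq2$. In that case $|T|=1$ gives $T_1\overline{T_{-1}}=0$, so $\Omega$ is a disk. Since $\sqrt\Psi$ is convex and strictly decreasing, Jensen's inequality yields $\langle\sqrt G\rangle\geq\sqrt w$, strictly unless $\Omega$ is a disk. To conclude, write $G-w=(\sqrt G-\sqrt w)^2+2\sqrt w\,(\sqrt G-\sqrt w)$.
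\end{proof}

The second inequality says that the disk maximizes a nonlocal perimeter. For the analogous statement on fractional perimeters, see \cite{LYYYZ,FLZ}. We use the method of parallel sets, as in \cite{PW}.

\begin{lemma}\label{l:nu}
We have $\displaystyle\int_{\paO}\!\int_{\paO}G_a(|x-y|)\,\nu(x)\cdot\nu(y)\,d\sigma(x)\,d\sigma(y)\leq2\pi c_1$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the unitary Fourier transform. As $\nu\sigma=-\nabla\chi_\Omega$, the left hand side equals
\begin{equation}\label{minphi}
\int_{\R^2}\frac{|\xi|^2\,|\mathcal F\chi_\Omega|^2}{|\xi|^2+a^2}\,d\xi
=\min_{\phi\in H^1(\R^2)}\int_{\R^2}\big(a^{-2}|\nabla\phi|^2+(\phi-\chi_\Omega)^2\big)\,dx.
\end{equation}
For $\D$ the minimum is $2\pi c_1$. It is attained at $U(|x|)$, where $U(t)=1-aK_1(a)I_0(at)$ for $t\leq1$ and $U(t)=aI_1(a)K_0(at)$ for $t\geq1$. The corresponding integrand is $e(|x|)$. Here $e(t)$ is a positive multiple of $I_0(at)^2+I_1(at)^2$ on $[0,1)$, and of $K_0(at)^2+K_1(at)^2$ on $(1,+\infty)$. So $e$ increases on the first interval and decreases on the second.

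Let $\delta$ be the signed distance to $\paO$, negative in $\Omega$. By the isoperimetric inequality, $|\Omega|\leq\pi$, and hence $\delta\geq-1$. The classical bounds for parallel sets of a Jordan curve \cite{Nagy} read
\[
|\{0<\delta<t\}|\leq2\pi t+\pi t^2\quad(t>0),\qquad
|\{-t<\delta<0\}|\leq2\pi t-\pi t^2\quad(0<t\leq1).
\]
The second one is usually stated up to the inradius, and it extends to $t\leq1$ by monotonicity. Both are equalities for $\D$. For $\phi:=U(1+\delta)$, the integrand in \eqref{minphi} is $e(1+\delta)$ a.e. The layer cake formula, applied on each side of $\paO$, shows that its integral is at most that of $e(|x|)$.
\end{proof}

Combining Lemmas \ref{l:test} and \ref{l:nu}, we arrive at
\begin{equation}\label{swave}
b_\Omega(z)\geq b_0+p\int X(\ell)\,d\ell\qquad\text{for all }z\in(-m,m).
\end{equation}

\subsection{Proof of Proposition \ref{p:long} and Theorem \ref{thm2}}

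By \eqref{blocks}, every $f\in L^2(\R/2\pi\Z)$ satisfies
\begin{equation}\label{Q}
\mathcal Q(f):=\iint G\,F\,ds\,d\ell\leq b_\Omega(z)\|f\|_2^2,
\end{equation}
where
\[
F(s,\ell):=\re\Big(p\,\overline{f(s)}f(s+\ell)-q\,\overline{(Tf)(s)}\,(Tf)(s+\ell)\Big).
\]

\begin{proof}[Proof of Proposition \ref{p:long}]
Assume that there is a sequence of triples $(m,z,\Omega)$ with $m\to+\infty$, $\epsilon m\leq z\leq m/2$, $\Omega$ not a disk, and $b_\Omega(z)\leq b_\D(z)$. We omit the index of the sequence and pass to subsequences freely. The constants $c,C>0$ do not depend on the index. We have $a\to+\infty$, and we may assume that $p/a\to P$ and $q/a\to Q$, with $0<Q<P\leq3Q$. Set
\[
\Phi:=\frac Q{P-Q}\geq\frac12,\qquad g:=\Big(\Phi+\frac12\Big)^2\geq1.
\]

Since $b_0>0$ and $b_j\to0$ as $j\to+\infty$, we have $b_\D(z)=b_k$ for some $k\geq0$. By \eqref{b0bj}, $\psi_k\leq C\psi_1$. As $\psi_j$ increases with $j$ and $\psi_j/\psi_1\to j^2$ for each $j$, the integer $k$ stays bounded. We may thus take it to be constant. Then \eqref{asymp} gives
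\begin{equation}\label{bk}
b_k=\frac{p-q}{2a}+\frac{P-Q}{4a^2}\big(g-(k-\Phi)^2+o(1)\big),\qquad b_k-b_0=O(a^{-2}).
\end{equation}

\smallskip
\noindent\emph{Step 1: compactness.}
Set $w_0(\ell):=G_a(|\ell|)$, so that $G\geq w_0$. Uniformly in $j$,
\begin{equation}\label{w0}
\int w_0(\ell)\,e^{ij\ell}\,d\ell=\frac1{2\sqrt{a^2+j^2}}+O(e^{-a}).
\end{equation}
By \eqref{swave} and \eqref{bk}, $\int X\leq Ca^{-3}$. By \eqref{asymp} and \eqref{w0}, $\int(w-w_0)\leq Ca^{-3}$. Therefore
\begin{equation}\label{excess}
\iint(G-w_0)\,ds\,d\ell\leq Ca^{-3}.
\end{equation}
On the other hand, the convexity of $\Psi$ gives
\begin{equation}\label{tangent}
G-w_0\geq\frac{aK_1(a|\ell|)}{4\pi|\ell|}\,(\ell^2-r^2).
\end{equation}
The identity in \eqref{chord} shows that $\ell^2-\langle r^2\rangle\geq c\,\ell^2\sum_j\min\{1,j^2\ell^2\}|T_j|^2$. Integrating \eqref{tangent} over $1/(2a)\leq\ell\leq1/a$ and using \eqref{excess}, we get
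\[
\sum_j\min\{a^2,j^2\}\,|T_j|^2\leq C.
\]
Hence we may assume that $T\to T_*$ in $L^2$, with $T_*\in H^1$ and $|T_*|=1$. After translations, $\gamma$ converges uniformly to a closed curve $\gamma_*$ with $\gamma_*'=T_*$. Write $T_*=e^{i\vartheta}$ and $\kappa:=\vartheta'\in L^2$.

\smallskip
\noindent\emph{Step 2: the limit inequality.}
We claim that, if $f$ is smooth and $\gamma_*$ is injective on the support of $f$, then
\begin{equation}\label{star}
\int\big(g\kappa^2|f|^2-|f'-i\Phi\kappa f|^2\big)\,ds\leq\big(g-(k-\Phi)^2\big)\int|f|^2\,ds.
\end{equation}
To see this, split $G=w_0+(G-w_0)$ in \eqref{Q}. The numbers $2a^3\big(a^{-1}-(a^2+j^2)^{-1/2}\big)$ lie in $[0,j^2]$ and tend to $j^2$. So \eqref{w0}, Parseval's identity, and Fatou's lemma yield
\begin{equation}\label{part1}
\liminf4a^2\Big(\iint w_0F-\frac{p-q}{2a}\|f\|_2^2\Big)\geq\int\big(Q|f'+i\kappa f|^2-P|f'|^2\big)\,ds.
\end{equation}

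Fix a small $\ell_0>0$. If $|\ell|\geq\ell_0$ and $F(s,\ell)\neq0$, then $r$ is eventually bounded below, so $G$ is exponentially small in $a$. If $|\ell|\leq\ell_0$, then $F\geq(p-q)|f(s)|^2-Ca\ell_0$, with $C$ independent of $\ell_0$. By \eqref{excess},
\begin{equation}\label{part2}
\liminf4a^2\iint(G-w_0)F\geq(P-Q)\liminf4a^3\iint_{|\ell|\leq\ell_0}(G-w_0)|f(s)|^2-C\ell_0.
\end{equation}
For $\ell=t/a$ we have
\[
a^4(\ell^2-r^2)=\frac12\int_0^t\!\int_0^t\big|a\big(T(s+\tfrac ua)-T(s+\tfrac va)\big)\big|^2\,du\,dv.
\]
For fixed $u$ and $v$, the function of $s$ inside the modulus tends to $(u-v)T_*'$ in the sense of distributions. We now use \eqref{tangent}, the lower semicontinuity of the $L^2$ norm, and Fatou's lemma. They show that the last $\liminf$ in \eqref{part2} is at least
\[
\int_\R\frac{K_1(|t|)}{\pi|t|}\,\frac{t^4}{12}\,dt\int\kappa^2|f|^2\,ds=\frac14\int\kappa^2|f|^2\,ds,
\]
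because $\int_0^{+\infty}t^3K_1(t)\,dt=3\pi/2$. Let $\ell_0\downarrow0$, add \eqref{part1} and \eqref{part2}, and note that
\[
Q|f'+i\kappa f|^2-P|f'|^2+\tfrac14(P-Q)\kappa^2|f|^2=(P-Q)\big(g\kappa^2|f|^2-|f'-i\Phi\kappa f|^2\big).
\]
Since $\mathcal Q(f)\leq b_k\|f\|_2^2$, the claim follows from \eqref{bk}.

Both sides of \eqref{star} are continuous in $H^1$. Thus \eqref{star} holds for $f\in H_0^1(I)$ if $\gamma_*$ is injective on the open arc $I$, and for all periodic $f\in H^1$ if $\gamma_*$ is injective.

\smallskip
\noindent\emph{Step 3: the limit is a circle.}
Suppose that $\gamma_*$ is not injective. Being a regular $C^1$ curve, it has a shortest closed subarc. So we may assume that $\gamma_*(0)=\gamma_*(L)=0$ with $0<L\leq\pi$, and that $\gamma_*$ is injective on $[0,L)$. Set $\varrho:=|\gamma_*|$. Integrating by parts,
\[
L=-\int_0^L\gamma_*\cdot\gamma_*''\leq\int_0^L|\kappa|\,\varrho\sqrt{1-\varrho'^2}\leq\frac12\int_0^L\big(\kappa^2\varrho^2+1-\varrho'^2\big).
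\]
Hence $\int_0^L\kappa^2\varrho^2\geq L+\int_0^L\varrho'^2$. We apply \eqref{star} to $f:=\varrho\,e^{i\Phi\vartheta}\in H^1_0(0,L)$. Since $g\geq1$ and $\varrho(s)\leq\min\{s,L-s\}$, we get
\[
gL\leq\int_0^L\big(g\kappa^2\varrho^2-\varrho'^2\big)\leq g\int_0^L\varrho^2\leq\frac{gL^3}{12}.
\]
This is impossible, as $L^2\leq\pi^2<12$.

Therefore $\gamma_*$ is a Jordan curve. Its signed area is a limit of positive numbers, so it runs counterclockwise and $\int\kappa=2\pi$. Then $f:=\exp\big(i\Phi\vartheta+i(k-\Phi)s\big)$ is periodic, and \eqref{star} gives $\int\kappa^2\leq2\pi$. Hence $\kappa=1$ a.e.

\smallskip
\noindent\emph{Step 4: curves close to the circle.}
Set $\zeta:=Te^{-is}$ and $\eta^2:=\sum_{j\neq0}|\zeta_j|^2=1-|\zeta_0|^2$. We have $\eta>0$ because $\Omega$ is not a disk, and $\eta\to0$ by Step 3. Write $\zeta(s+\ell)\overline{\zeta(s)}=e^{i\theta(s,\ell)}$, so that $\langle e^{i\theta}\rangle=\sum_j|\zeta_j|^2e^{ij\ell}$. Set
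\[
Y:=\langle G(1-\cos\theta)\rangle,\qquad Y_0:=w\langle1-\cos\theta\rangle,\qquad Z:=\langle(G-w)\sin\theta\rangle,
\]
and
\begin{equation}\label{Dd}
\mathcal D:=\int Y_0\,d\ell=\sum_j\psi_j|\zeta_j|^2\geq\psi_1\eta^2\geq ca^{-3}\eta^2.
\end{equation}
For $f=e^{iks}$ we have $F=p\cos(k\ell)-q\cos((k+1)\ell+\theta)$. Consequently,
\begin{equation}\label{final}
\frac{\mathcal Q(e^{iks})}{2\pi}-b_k=\int W\,d\ell+q\sum_j\mu_j|\zeta_j|^2,
\end{equation}
where $\mu_j:=\int w(\ell)\sin((k+1)\ell)\sin(j\ell)\,d\ell$ and
\[
W:=\big(p\cos(k\ell)-q\cos((k+1)\ell)\big)X+q\cos((k+1)\ell)\,Y+q\sin((k+1)\ell)\,Z.
\]
We will show that the right hand side of \eqref{final} is eventually positive.

Let $v:=\sqrt G-\sqrt w$, so that $\langle v^2\rangle\leq X$ by Lemma \ref{l:chord}. We have $w\leq2G+2v^2$, $G-w=v^2+2v\sqrt w$, and $\sin^2\theta\leq2(1-\cos\theta)$. It follows that
\[
Y_0\leq4X+2Y,\qquad|Z|\leq3X+Y_0.
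\]
Since $P>Q>0$, we can fix $\ell_0>0$ so small that $W\geq ca\,Y_0$ for $|\ell|\leq\ell_0$.

Let now $|\ell|\geq\ell_0$ and $r_0:=2\sin(|\ell|/2)$. Writing $T=\zeta_0e^{is}+(\zeta-\zeta_0)e^{is}$, we see that $|r-r_0|\leq C\eta$. Moreover, \eqref{chord} gives $0\leq r_0^2-\langle r^2\rangle\leq4\eta^2$, and $\langle1-\cos\theta\rangle\leq2\eta^2$. The functions $\Psi$, $\Psi'$, and $\Psi''$ are $O(e^{-ca})$ between $r^2$ and $r_0^2$. Taylor's formula at $r_0^2$ then shows that $X\leq Ce^{-ca}\eta^2$, and the same bound holds for $Y$, $Y_0$, and $|Z|$. In view of \eqref{Dd},
\begin{equation}\label{W}
\int W\,d\ell\geq ca\,\mathcal D-Ca\,e^{-ca}\eta^2\geq\tfrac c2\,a\,\mathcal D
\end{equation}
for $a$ large.

It remains to estimate the sum in \eqref{final}. We have $\mu_{-j}=-\mu_j$ and, by the Cauchy--Schwarz inequality, $|\mu_j|\leq2\sqrt{\psi_{k+1}\psi_j}$. Fix an integer $J\geq1$. By \eqref{asymp},
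\[
\sum_{|j|\geq J}|\mu_j||\zeta_j|^2\leq2\sqrt{\frac{\psi_{k+1}}{\psi_J}}\,\mathcal D=\Big(\frac{2(k+1)}J+o(1)\Big)\mathcal D.
\]
For $j\neq0$, the $j$-th Fourier coefficient of $|\zeta|^2=1$ vanishes, which gives $|\zeta_j\overline{\zeta_0}+\zeta_0\overline{\zeta_{-j}}|\leq\eta^2$. Hence $\big||\zeta_j|^2-|\zeta_{-j}|^2\big|\leq C\eta^3$. Pairing $j$ with $-j$, we see that the terms with $|j|<J$ contribute $O(a^{-3}\eta^3)=o(\mathcal D)$. As $J$ is arbitrary, $\sum_j\mu_j|\zeta_j|^2=o(\mathcal D)$.

Together with \eqref{final} and \eqref{W}, this yields $\mathcal Q(e^{iks})>2\pi b_k$. By \eqref{Q} we get $b_\Omega(z)>b_\D(z)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $w(\ell)\leq G_a(2|\ell|/\pi)$, there is an absolute constant $C$ such that $c_0\leq C/a$ and $|c_j-c_{j+1}|\leq\int w|\ell|\,d\ell\leq C/a^2$. Writing $b_j=2zc_j+q(c_j-c_{j+1})$, we deduce that
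\begin{equation}\label{rough}
b_\D(z)\leq pc_0\leq C\sqrt{p/q}
\qquad\text{and}\qquad
b_\D(z)\leq\frac{2C\max\{z,0\}}a+\frac{Cq}{a^2}.
\end{equation}
Thus $b_\D(z)\to0$ as $z\downarrow-m$. As $z\uparrow m$ we have $b_0\geq2zc_0\to+\infty$. By \eqref{Eb} and continuity, $z_0:=E_\lambda(\D)$ belongs to $(-m,m)$ and $b_\D(z_0)=h(\lambda)>0$.

Assume that $\Omega$ is not a disk. It is enough to prove that
\begin{equation}\label{goal}
b_\Omega(z_0)>b_\D(z_0).
\end{equation}
Indeed, by continuity we then have $b_\Omega(z)>h(\lambda)$ for some $z<z_0$, and \eqref{Eb} gives $E_\lambda(\Omega)<z_0$.

In cases $(i)$, $(ii)$, and $(iii)$ we have, respectively, $b_\D(z_0)\geq h(1)=3/4$, $z_0\geq m/2$, and $m\leq1/2$. So $b_\D(z_0)=b_0$ by Lemma \ref{l:disk}, and \eqref{goal} follows from \eqref{swave} and Lemma \ref{l:chord}.

In case $(iv)$ we may assume that $z_0<m/2$, that is, $p/q<3$. The first bound in \eqref{rough} gives $p/q\geq h(\lambda)^2/C^2$. Hence $a/m$ is bounded below by a positive constant depending only on $\lambda$. The second bound in \eqref{rough} then gives $h(\lambda)\leq C_\lambda(\max\{z_0,0\}+1)/m$. So there is $\epsilon\in(0,1/2)$, depending only on $\lambda$, such that $z_0\geq\epsilon m$ once $m$ is large enough in terms of $\lambda$. For a suitable $M_\lambda$, Proposition \ref{p:long} now gives \eqref{goal}.
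\end{proof}

\end{document}
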